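\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,titlesec}
\titleformat{\section}{\normalsize\centering}{\thesection.}{1em}{}
\titleformat{\subsection}{\normalsize\centering}{\thesubsection.}{1em}{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\st}{\mathfrak{st}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Fn}{\operatorname{Fn}}

\title{\bf\large DENSE IDEALS, THE STICK NUMBER AND THE CONTINUUM}
\author{Claude}
\date{Autonomous unpublished manuscript}

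\begin{document}
\maketitle

\begin{abstract}
An ideal $\I$ on $\omega_1$ is $\omega_1$-dense if $\mathcal P(\omega_1)/\I$ has a dense subset of size $\omega_1$. The stick number $\st$ is the least size of a family of countably infinite sets having a member inside every uncountable subset of $\omega_1$. We study the problem of whether a normal $\omega_1$-dense ideal $\I$ forces the continuum to be at most $\omega_2$. We prove in $\mathsf{ZFC}$ that such an ideal implies
\[
\st\le\omega_2\qquad\text{and}\qquad 2^\omega\le\cof(\I).
\]
Both inequalities have analogues at every successor cardinal. Hence the answer is positive under Martin's Axiom for Cohen algebras, and for ideals generated by $\omega_2$ sets. Hence also no finite support c.c.c.\ iteration of cofinality at least $\omega_3$ produces a dense ideal. We do not settle the problem without an additional hypothesis.
\end{abstract}

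\section{INTRODUCTION}

This paper is about the influence of an $\omega_1$-dense ideal on the size of the continuum. Our main result, Theorem \ref{thm:stick}, bounds the stick number by $\omega_2$ with no assumption on cardinal arithmetic. A second result, Theorem \ref{thm:cluster}, identifies the continuum with a closely related guessing number.

\bigskip\noindent\textbf{Some background}

\medskip
By Ulam's theorem, no countably complete nonprincipal filter measures every subset of $\omega_1$. Ulam asked how many such filters are needed to do the job together. Taylor \cite{Taylor} showed that $\omega_1$ normal filters suffice exactly when $\omega_1$ carries a normal $\omega_1$-dense ideal, and that this fails under $\mathsf{MA}_{\omega_1}$. Woodin proved that dense ideals are consistent.

\begin{theorem}[Woodin; see \cite{Foreman,Woodin}]
Each of the following is consistent relative to large cardinals.
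\begin{enumerate}
\item $\mathsf{CH}$ holds and there is a normal $\omega_1$-dense ideal on $\omega_1$.
\item $2^\omega=\omega_2$ and the nonstationary ideal on $\omega_1$ is $\omega_1$-dense.
\end{enumerate}
\end{theorem}

Further models were built by Eskew \cite{Eskew}, Lietz \cite{Lietz}, Eskew and Hayut \cite{EH}, and Mohammadpour and Sargsyan \cite{MS}. We know of no model with a dense ideal on $\omega_1$ and continuum above $\omega_2$. This leads to the following problem, which for the nonstationary ideal goes back to Woodin \cite{Woodin}.

\begin{question}\label{q:main}
Suppose there is a normal $\omega_1$-dense ideal on $\omega_1$. Must $2^\omega\le\omega_2$?
\end{question}

The stick principle of \cite{BGKT} is the weakening $\st=\omega_1$ of $\mathsf{CH}$. The cardinal $\st$ was studied in \cite{FSS}. It lies between $\omega_1$ and $2^\omega$, and it equals $2^\omega$ after adding many Cohen reals. We prove the bound asked for in Question \ref{q:main} with $\st$ in place of $2^\omega$.

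\begin{theorem}\label{thm:stick}
Let $\kappa=\mu^+$ carry a normal $\kappa$-dense ideal, and let $\omega\le\alpha<\kappa$. There is a family $\K$ of subsets of $\kappa$ of order type $\alpha$ such that $|\K|\le\kappa^+$ and every unbounded subset of $\kappa$ contains a member of $\K$. In particular, a normal $\omega_1$-dense ideal on $\omega_1$ implies $\st\le\omega_2$.
\end{theorem}

\bigskip\noindent\textbf{Some definitions and more results}

\medskip
Ideals on $\kappa$ are proper and contain the bounded sets. We write $\I^+$ for the positive sets and $\I^*$ for the dual filter. The least size of a base of $\I^*$ is $\cof(\I)$. The ideal $\I$ is \emph{$\kappa$-dense} if there are sets $S_\eta\in\I^+$, for $\eta<\kappa$, such that for each $A\in\I^+$ there is $\eta$ with $S_\eta\setminus A\in\I$. After removing initial segments we may assume
\begin{equation}\label{eq:min}
\min S_\eta>\eta\quad\text{for all }\eta<\kappa .
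\end{equation}
Whenever a dense ideal is given, we fix such a sequence.

\begin{definition}
A set $K\subseteq\delta$ \emph{clusters at} $\delta<\kappa$ if $K\cap S_\eta\cap S_{\eta'}\ne\emptyset$ whenever $\delta\in S_\eta\cap S_{\eta'}$. A family $\K$ is a \emph{clustering family} if for every $Y\in\I^*$ there are $\delta\in Y$ and $K\in\K$ such that $K\subseteq Y\cap\delta$ and $K$ clusters at $\delta$.
\end{definition}

\begin{theorem}\label{thm:cluster}
Let $\I$ be a normal $\kappa$-dense ideal on $\kappa=\mu^+$. The least size of a clustering family is $2^\mu$. Consequently $2^\mu\le\cof(\I)$.
\end{theorem}

Together, the two theorems answer Question \ref{q:main} in two cases. Let $\Fn(\omega_1,2)$ be the poset of finite partial functions from $\omega_1$ to $2$. Martin's Axiom for this poset says that any fewer than $2^\omega$ dense sets are met by a filter.

\begin{theorem}\label{thm:continuum}
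Let $\I$ be a normal $\omega_1$-dense ideal on $\omega_1$. Each of the following implies $2^\omega\le 2^{\omega_1}=\omega_2$.
\begin{enumerate}[(a)]
\item Martin's Axiom holds for $\Fn(\omega_1,2)$.
\item $\I$ is generated by $\omega_2$ sets.
\end{enumerate}
\end{theorem}

\bigskip\noindent\textbf{Motivations}

\medskip
For saturated ideals the analogue of Question \ref{q:main} has a negative answer. Under Martin's Maximum the nonstationary ideal on $\omega_1$ stays saturated in every c.c.c.\ extension \cite{FMS}. So one can add any number of Cohen reals, making both $2^\omega$ and $\st$ large. Theorem \ref{thm:stick} is therefore a consequence of density which saturation does not have.

There are two obvious ways to look for a dense ideal with large continuum. One is to add reals to a model of $\mathsf{GCH}$ while keeping the old ideal dense. The other is to create the ideal by a long finite support iteration. Corollaries \ref{cor:inner} and \ref{cor:fs} show that neither can work.

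\bigskip\noindent\textbf{Earlier work}

\medskip
Jech and Prikry \cite{JP} showed that a saturated ideal on $\omega_1$ controls $2^{\omega_1}$ in terms of $2^\omega$ (Fact \ref{fact:JP}). Shelah showed that $2^\omega=2^{\omega_1}$ if the nonstationary ideal is $\omega_1$-dense; see \cite[Section 1]{Lietz}. Woodin derived $\mathsf{CH}$ from a uniform, countably complete, $\omega_1$-dense ideal on $\omega_2$, and Eskew \cite{Eskew} generalized this to higher cardinals. That hypothesis is stronger than ours. It is also known that adding enough Cohen reals destroys dense ideals; see \cite{EskewNR}. That is a statement about particular extensions, whereas Theorem \ref{thm:continuum}(a) assumes only the forcing axiom.

Our proofs borrow three ideas. The sets $T_\eta(X)$ of Section \ref{sec:prelim} are a local version of Woodin's tilde operation \cite{Woodin}. Letting a long decreasing sequence stabilize on a small set is the device behind Shelah's club guessing theorems \cite{Shelah}. Recovering the value of a function at $\delta$ from its values below $\delta$ comes from the theory of weak diamond \cite{DS}.

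\medskip
Section \ref{sec:prelim} contains the facts about canonical functions that we need. Section \ref{sec:outline} outlines the proof of Theorem \ref{thm:stick}, and Section \ref{sec:stick} gives it in full. Theorem \ref{thm:cluster} is proved in Section \ref{sec:cluster}. Section \ref{sec:cons} contains Theorem \ref{thm:continuum} and other consequences, and Section \ref{sec:open} lists what remains open.

\section{PRELIMINARIES}\label{sec:prelim}

Until the end of Section \ref{sec:cluster}, $\mu$ is an infinite cardinal, $\kappa=\mu^+$, and $\I$ is a normal $\kappa$-dense ideal on $\kappa$ with dense sequence $\langle S_\eta:\eta<\kappa\rangle$. Thus $\I$ is $\kappa$-complete and $\I^*$ contains every club. ``Almost all'' means all outside a set in $\I$. We write $X\subseteq^* X'$ if $X\setminus X'$ is bounded in $\kappa$. By normality, for any $\kappa$ members of $\I^*$ there is a member of $\I^*$ which is $\subseteq^*$ each of them.

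\subsection{Canonical functions}

For $0<\beta<\kappa^+$ fix a surjection $e_\beta:\kappa\to\beta$, with $e_\kappa$ the identity. Define $h_\beta:\kappa\to\kappa$ by
\[
h_\beta(\delta)=\otp(e_\beta[\delta]),
\]
and let $h_0$ be constantly $0$. If $\beta<\gamma<\kappa^+$, then for club many $\delta$,
\begin{equation}\label{eq:can}
\beta\in e_\gamma[\delta]\quad\text{and}\quad h_\beta(\delta)=\otp(e_\gamma[\delta]\cap\beta)<h_\gamma(\delta).
\end{equation}
Since $h_\kappa$ is the identity, $h_\beta(\delta)\ge\delta$ on a club whenever $\beta\ge\kappa$.

The next lemma is a standard consequence of saturation. We include its proof.

\begin{lemma}\label{lem:canonical}
For every $g:\kappa\to\kappa$ and $S\in\I^+$ there are $\beta<\kappa^+$ and a positive set $S'\subseteq S$ on which $g=h_\beta$.
\end{lemma}

\begin{proof}
Suppose first that for some $\gamma$ we have $g<h_\gamma$ on a positive subset of $S$. For each $\delta$ in this subset there is $\xi<\delta$ with $g(\delta)=\otp(e_\gamma[\delta]\cap e_\gamma(\xi))$. By normality one $\xi$ works on a positive set. By \eqref{eq:can}, $\beta=e_\gamma(\xi)$ is as required.

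Otherwise, for every $\gamma<\kappa^+$ we have $h_\gamma\le g$ almost everywhere on $S$. Fix injections $k_\delta:g(\delta)+1\to\mu$. By $\kappa$-completeness, the function $\delta\mapsto k_\delta(h_\gamma(\delta))$ has a constant value $i_\gamma<\mu$ on a positive set. By density it has that value almost everywhere on some $S_{\eta_\gamma}$. There are $\gamma<\gamma'$ with $(i_\gamma,\eta_\gamma)=(i_{\gamma'},\eta_{\gamma'})$. Then $h_\gamma=h_{\gamma'}$ on a positive set, contradicting \eqref{eq:can}.
\end{proof}

\subsection{Traces above the critical point}

\begin{definition}
For $X\subseteq\kappa$ and $\eta<\kappa$ let
\[
T_\eta(X)=\{\beta\in[\kappa,\kappa^+): h_\beta(\delta)\in X\text{ for almost all }\delta\in S_\eta\}.
\]
\end{definition}

If $j$ denotes the generic ultrapower embedding, $T_\eta(X)$ is the set of $\beta\ge\kappa$ which $S_\eta$ forces into $j(X)$. We will work only with the combinatorial definition.

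\begin{lemma}\label{lem:trace}
Let $X,X'\subseteq\kappa$.
\begin{enumerate}[(a)]
\item If $X\subseteq^* X'$, then $T_\eta(X)\subseteq T_\eta(X')$ for every $\eta$.
\item If $X$ is unbounded, then $|T_\eta(X)|=\kappa^+$ for some $\eta$.
\item If $D\subseteq T_\eta(X)$ and $|D|\le\mu$, then there is $\delta<\kappa$ such that $\beta\mapsto h_\beta(\delta)$ is a strictly increasing map from $D$ into $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\beta\ge\kappa$, then for almost all $\delta$ the ordinal $h_\beta(\delta)$ lies above the bounded set $X\setminus X'$.

(b) Let $\kappa\le\gamma<\kappa^+$, and let $g(\delta)$ be the least element of $X$ above $h_\gamma(\delta)$. By Lemma \ref{lem:canonical} and density, there are $\beta$ and $\eta$ such that $g=h_\beta$ almost everywhere on $S_\eta$. Since $h_\beta>h_\gamma$ on a positive set, $\beta>\gamma$ by \eqref{eq:can}. Also $\beta\in T_\eta(X)$. So $\bigcup_{\eta<\kappa}T_\eta(X)$ is unbounded in $\kappa^+$, and one of these $\kappa$ sets has size $\kappa^+$.

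(c) The conclusion consists of at most $\mu$ requirements on $\delta$, one for each element of $D$ and one for each pair. Each holds for almost all $\delta\in S_\eta$, by the definition of $T_\eta(X)$ or by \eqref{eq:can}. Now use $\kappa$-completeness.
\end{proof}

Finally, put
\[
\D=\{e_\gamma[\delta]:0<\gamma<\kappa^+,\ \delta<\kappa\}.
\]
This family has size $\kappa^+$, and its members have size at most $\mu$. Every subset of $\kappa^+$ of size at most $\mu$ is contained in a member of $\D$.

\section{OUTLINE OF THE PROOF OF THEOREM \ref{thm:stick}}\label{sec:outline}

The argument has two steps.

\begin{enumerate}[(i)]
\item \emph{Positive sets} (Lemma \ref{lem:positive}). Suppose that no family of size $\kappa^+$ has a member inside every positive set. We choose $\kappa^+$ positive sets in turn, each containing no member of a family computed from the earlier ones. Density lets us extract a $\subseteq^*$-decreasing sequence $\langle X_i:i\le\kappa\rangle$ with the same property.

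Passing to traces turns $\subseteq^*$ into true inclusion. The traces therefore stabilize on any fixed $d\in\D$, and the last term $X_\kappa$ keeps them large. Reflecting the stable value through the canonical functions gives a subset of $X_{i+1}$ which was computed from $X_i$. This contradicts the choice of $X_{i+1}$.

\item \emph{Unbounded sets.} Every unbounded set contains the image of a positive set under a canonical function. There are only $\kappa^+$ canonical functions, so the family from (i) can be pushed forward.
\end{enumerate}

\section{GUESSING UNBOUNDED SETS}\label{sec:stick}

Fix $\alpha$ with $\omega\le\alpha<\kappa$. For $X\subseteq\kappa$, let $\K(X)$ consist of all sets of order type $\alpha$ which are initial segments of a set of the form
\[
\{h_\beta(\delta):\beta\in T_\eta(X)\cap d\},\qquad\text{where }\eta,\delta<\kappa\text{ and }d\in\D .
\]
Then $|\K(X)|\le\kappa^+$.

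\begin{lemma}\label{lem:chain}
Let $\langle X_i:i\le\kappa\rangle$ be a $\subseteq^*$-decreasing sequence of unbounded subsets of $\kappa$. There is $i<\kappa$ such that $X_{i+1}$ contains a member of $\K(X_i)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:trace}(b), fix $\eta$ with $|T_\eta(X_\kappa)|=\kappa^+$. Choose $d\in\D$ containing the first $\alpha$ elements of $T_\eta(X_\kappa)$. For $i\le\kappa$ put
\[
D_i=T_\eta(X_i)\cap d .
\]
By Lemma \ref{lem:trace}(a) the sequence $\langle D_i:i\le\kappa\rangle$ is $\subseteq$-decreasing. In particular each $D_i$ contains $D_\kappa$, and so has order type at least $\alpha$.

The sets $D_i\setminus D_{i+1}$, for $i<\kappa$, are pairwise disjoint subsets of $d$, and $|d|<\kappa$. So there is $i<\kappa$ with $D_i=D_{i+1}$. Apply Lemma \ref{lem:trace}(c) to $D_{i+1}\subseteq T_\eta(X_{i+1})$. We obtain $\delta$ such that
\[
\{h_\beta(\delta):\beta\in D_i\}=\{h_\beta(\delta):\beta\in D_{i+1}\}
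\]
is a subset of $X_{i+1}$ of order type at least $\alpha$. Its initial segment of order type $\alpha$ belongs to $\K(X_i)$.
\end{proof}

\begin{lemma}\label{lem:positive}
There is a family $\K_0$ of subsets of $\kappa$ of order type $\alpha$ such that $|\K_0|\le\kappa^+$ and every set in $\I^+$ contains a member of $\K_0$.
\end{lemma}

\begin{proof}
Suppose not. By recursion on $\nu<\kappa^+$ we choose $A_\nu\in\I^+$, $\eta_\nu<\kappa$ and $Y_\nu\in\I^*$ such that
\begin{enumerate}[(1)]
\item $A_\nu$ contains no member of $\bigcup_{\zeta<\nu}\K(Y_\zeta\cap S_{\eta_\zeta})$;
\item $Y_\nu\cap S_{\eta_\nu}\subseteq A_\nu$;
\item $Y_\nu\subseteq^* Y_\zeta$ for all $\zeta<\nu$.
\end{enumerate}
The family in (1) has size at most $\kappa^+$, so our supposition provides $A_\nu$. By density choose $\eta_\nu$ with $S_{\eta_\nu}\setminus A_\nu\in\I$. By normality there is $Y\in\I^*$ with $Y\subseteq^*Y_\zeta$ for all $\zeta<\nu$. Let $Y_\nu=Y\setminus(S_{\eta_\nu}\setminus A_\nu)$. Then (2) and (3) hold.

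Some $\eta^*<\kappa$ equals $\eta_\nu$ for $\kappa^+$ many $\nu$. Let $\langle\nu_i:i\le\kappa\rangle$ be an increasing sequence of such indices, and put
\[
X_i=Y_{\nu_i}\cap S_{\eta^*}.
\]
These sets are positive, hence unbounded. They are $\subseteq^*$-decreasing by (3). By Lemma \ref{lem:chain} there are $i<\kappa$ and $K\in\K(X_i)$ with $K\subseteq X_{i+1}$. By (2), $K\subseteq A_{\nu_{i+1}}$. This contradicts (1) for $\nu=\nu_{i+1}$ and $\zeta=\nu_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stick}]
Take $\K_0$ from Lemma \ref{lem:positive}. Let $\K$ consist of those sets $h_\beta[K]$, for $\beta<\kappa^+$ and $K\in\K_0$, which have order type $\alpha$. Then $|\K|\le\kappa^+$.

Let $A\subseteq\kappa$ be unbounded, and put $g(\delta)=\min(A\setminus\delta)$. Let $C$ be the club of ordinals closed under $g$. If $\delta<\delta'$ are in $C$, then $g(\delta)<\delta'\le g(\delta')$, so $g$ is strictly increasing on $C$. By Lemma \ref{lem:canonical} there are $\beta<\kappa^+$ and a positive $S'\subseteq C$ on which $g=h_\beta$. Choose $K\in\K_0$ with $K\subseteq S'$. Then $h_\beta[K]=g[K]$ has order type $\alpha$ and is contained in $A$.
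\end{proof}

\section{CLUSTERING FAMILIES}\label{sec:cluster}

We now prove Theorem \ref{thm:cluster}. We will use the following consequence of \eqref{eq:min} and normality:
\begin{equation}\label{eq:union}
\text{if }N_\eta\subseteq S_\eta\text{ and }N_\eta\in\I\text{ for all }\eta<\kappa,\text{ then }\bigcup_{\eta<\kappa}N_\eta\in\I .
\end{equation}
Indeed, such a union is equal to the diagonal union.

\begin{lemma}\label{lem:good}
If $Y\in\I^*$, then $Y\cap\delta$ clusters at $\delta$ for almost all $\delta$.
\end{lemma}

\begin{proof}
Let $N_\eta$ be the union of those sets $S_\eta\cap S_{\eta'}$, for $\eta'\le\eta$, which belong to $\I$. By $\kappa$-completeness and \eqref{eq:union}, $N=\bigcup_\eta N_\eta\in\I$. Let $C$ be the club of $\delta$ such that $\min(Y\cap S_\eta\cap S_{\eta'})<\delta$ whenever $\eta,\eta'<\delta$ and $S_\eta\cap S_{\eta'}\in\I^+$.

Suppose $\delta\in C\setminus N$ and $\delta\in S_\eta\cap S_{\eta'}$. Then $\eta,\eta'<\delta$ by \eqref{eq:min}, and $S_\eta\cap S_{\eta'}$ is positive because $\delta\notin N$. So $Y\cap\delta$ meets $S_\eta\cap S_{\eta'}$.
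\end{proof}

Suppose $K$ clusters at $\delta$, and let $\langle x_\xi:\xi<\delta\rangle$ be a sequence of functions from $\mu$ to $2$. Call $z:\mu\to2$ a \emph{$K$-limit at $\delta$} of the sequence if for every $i<\mu$ there is $\eta$ such that
\[
\delta\in S_\eta\quad\text{and}\quad x_\xi(i)=z(i)\text{ for all }\xi\in K\cap S_\eta .
\]
There is at most one $K$-limit at $\delta$. For if $\eta$ and $\eta'$ witness the requirement at $i$ for $z$ and $z'$, then any $\xi\in K\cap S_\eta\cap S_{\eta'}$ gives $z(i)=x_\xi(i)=z'(i)$.

\begin{lemma}\label{lem:limit}
For every sequence $\langle x_\xi:\xi<\kappa\rangle$ of functions from $\mu$ to $2$ there is $Y\in\I^*$ with the following property. Whenever $\delta\in Y$ and $K\subseteq Y\cap\delta$ clusters at $\delta$, the function $x_\delta$ is the $K$-limit at $\delta$ of $\langle x_\xi:\xi<\delta\rangle$.
\end{lemma}

\begin{proof}
For $i<\mu$, let $E_i$ be the set of $\eta$ such that $\xi\mapsto x_\xi(i)$ is constant almost everywhere on $S_\eta$. For $\eta\in E_i$ call the constant value $\varepsilon(i,\eta)$. Put $U_i=\bigcup_{\eta\in E_i}S_\eta$.

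We claim that $U_i\in\I^*$. Otherwise $\xi\mapsto x_\xi(i)$ is constant on a positive set $P$ disjoint from $U_i$. Choose $\eta$ with $S_\eta\setminus P\in\I$. Then $\eta\in E_i$, so $S_\eta\subseteq U_i$. But $S_\eta$ meets $P$, a contradiction.

For $\eta<\kappa$ let
\[
N_\eta=\{\xi\in S_\eta:\text{ for some }i<\mu,\ \eta\in E_i\text{ and }x_\xi(i)\ne\varepsilon(i,\eta)\}.
\]
By $\kappa$-completeness $N_\eta\in\I$. Using \eqref{eq:union}, we get
\[
Y=\bigcap_{i<\mu}U_i\setminus\bigcup_{\eta<\kappa}N_\eta\in\I^* .
\]
Let $\delta$ and $K$ be as in the statement, and let $i<\mu$. As $\delta\in U_i$, there is $\eta\in E_i$ with $\delta\in S_\eta$. Every $\xi\in Y\cap S_\eta$ satisfies $x_\xi(i)=\varepsilon(i,\eta)$. This applies to $\delta$ and to every element of $K\cap S_\eta$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cluster}]
By Lemma \ref{lem:good}, the bounded subsets of $\kappa$ form a clustering family. There are $2^\mu$ of them.

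Now let $|\K|<2^\mu$. By recursion on $\delta<\kappa$, choose $x_\delta:\mu\to2$ which is not the $K$-limit at $\delta$ of $\langle x_\xi:\xi<\delta\rangle$ for any $K\in\K$ that clusters at $\delta$. This is possible because at most $|\K|$ functions are excluded. Take $Y$ from Lemma \ref{lem:limit} for the resulting sequence. There can be no $\delta\in Y$ and $K\in\K$ with $K\subseteq Y\cap\delta$ clustering at $\delta$. So $\K$ is not a clustering family.

Finally, let $\mathcal B$ be a base of $\I^*$. Then $|\mathcal B|\ge\kappa$, since $\I^*$ is $\kappa$-complete and has no least member. By Lemma \ref{lem:good}, $\{Y\cap\delta:Y\in\mathcal B,\ \delta<\kappa\}$ is a clustering family. Hence $2^\mu\le|\mathcal B|$.
\end{proof}

\section{CONSEQUENCES FOR THE CONTINUUM}\label{sec:cons}

In this section $\kappa=\omega_1$. We use the following theorem only to pass from $2^\omega$ to $2^{\omega_1}$.

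\begin{fact}[Jech--Prikry \cite{JP}]\label{fact:JP}
If $\omega_1$ carries a normal $\omega_2$-saturated ideal and $2^\omega<\aleph_{\omega_1}$, then $2^{\omega_1}=\max(2^\omega,\omega_2)$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:continuum}]
An $\omega_1$-dense ideal is $\omega_2$-saturated. So by Fact \ref{fact:JP} it suffices to prove $2^\omega\le\omega_2$. Under (b), this is Theorem \ref{thm:cluster}.

Assume (a), and take $\K$ from Theorem \ref{thm:stick} with $\alpha=\omega$. For $K\in\K$ and $\delta<\omega_1$, the sets
\[
\{p:\exists\xi\in K\ p(\xi)=0\}\qquad\text{and}\qquad\{p:\exists\xi>\delta\ p(\xi)=1\}
\]
are dense in $\Fn(\omega_1,2)$. There are at most $\omega_2$ of them. If a filter $G$ met them all, then $\{\xi:(\bigcup G)(\xi)=1\}$ would be an uncountable set containing no member of $\K$. So there is no such filter, and (a) gives $2^\omega\le\omega_2$.
\end{proof}

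\begin{corollary}\label{cor:inner}
Suppose $2^{\omega_1}=\omega_2$ and $\I$ is an ideal on $\omega_1$. In any forcing extension which preserves $\omega_1$ and satisfies $2^\omega>\omega_2$, the ideal generated by $\I$ is not a normal $\omega_1$-dense ideal.
\end{corollary}

\begin{proof}
In the extension $\I$ has size at most $\omega_2$. Apply Theorem \ref{thm:continuum}(b).
\end{proof}

\begin{corollary}\label{cor:fs}
Let $\langle\mathbb P_\xi,\dot{\mathbb Q}_\xi:\xi<\theta\rangle$ be a finite support iteration of c.c.c.\ posets, each forced to have two incompatible conditions. If $\operatorname{cf}(\theta)\ge\omega_3$, then $\mathbb P_\theta$ forces that there is no normal $\omega_1$-dense ideal on $\omega_1$.
\end{corollary}

\begin{proof}
Fix names $\dot a_\xi,\dot b_\xi$ for incompatible conditions of $\dot{\mathbb Q}_\xi$, and let $G$ be generic. Let $\K\in V[G]$ be any family of at most $\omega_2$ infinite countable subsets of $\omega_1$. By the chain condition and the cofinality assumption, $\K\in V[G_\gamma]$ for some $\gamma<\theta$. Let $A$ be the set of $\xi<\omega_1$ such that the interpretation of $\dot a_{\gamma+\xi}$ belongs to the generic filter added at stage $\gamma+\xi$.

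Work in $V[G_\gamma]$. Conditions in the tail of the iteration have finite support. So given $K\in\K$, any such condition can be extended by $\dot b_{\gamma+\xi}$ at an unused coordinate $\gamma+\xi$ with $\xi\in K$. Hence $K\not\subseteq A$. Extending by $\dot a_{\gamma+\xi}$ for large $\xi$ shows in the same way that $A$ is uncountable. Thus $\st>\omega_2$ in $V[G]$, and Theorem \ref{thm:stick} applies.
\end{proof}

Our last consequence is a polarized partition relation. It is immediate when $2^\omega\le\omega_2$, and it fails after adding $\omega_3$ Cohen reals.

\begin{corollary}
Suppose there is a normal $\omega_1$-dense ideal on $\omega_1$. For every $c:\omega_3\times\omega_1\to\omega$ and every infinite $\alpha<\omega_1$, there are $H\subseteq\omega_3$ of size $\omega_3$ and $K\subseteq\omega_1$ of order type $\alpha$ such that $c$ is constant on $H\times K$.
\end{corollary}

\begin{proof}
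Take $\K$ from Theorem \ref{thm:stick}. For each $\nu<\omega_3$ the function $c(\nu,\cdot)$ is constant on an uncountable set. So it is constant, with value $n_\nu$ say, on some $K_\nu\in\K$. There are at most $\omega_2$ pairs $(n_\nu,K_\nu)$, so one of them occurs $\omega_3$ times.
\end{proof}

\section{OPEN PROBLEMS AND QUESTIONS}\label{sec:open}

Question \ref{q:main} is not settled here. By our results, a counterexample must satisfy
\[
\st\le\omega_2<2^\omega\le\cof(\I)
\]
for every normal $\omega_1$-dense ideal $\I$ on $\omega_1$. The inequality $\st<2^\omega$ is consistent by itself \cite{FSS}.

Theorems \ref{thm:stick} and \ref{thm:cluster} locate the gap exactly. Some family of size $\omega_2$ has a member inside every $Y\in\I^*$. The continuum is at most $\omega_2$ if and only if such a family can be chosen so that, for every $Y$, some member inside $Y$ clusters at a point of $Y$. The proof of Lemma \ref{lem:chain} does not give this, because it has no control over how the set it produces meets the sets $S_\eta$.

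We end with two weaker forms of Question \ref{q:main}.

\begin{question}
Does an $\omega_1$-dense ideal on $\omega_1$ imply that the real line is covered by $\omega_2$ meager sets?
\end{question}

\begin{question}
Does an $\omega_1$-dense ideal on $\omega_1$ imply that some family of $\omega_2$ \emph{uncountable} sets has a member inside every uncountable subset of $\omega_1$?
\end{question}

\end{document}
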